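# Inflation After Preheating with Many Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waves produced during preheating can hold a scalar field at the top of its potential and cause a secondary stage of inflation, for which $(g^2/\lambda)^{1/4}$ has been proposed as the maximal expansion factor. We study trapping by $N$-component Gaussian waves of large amplitude, without averaging the induced mass over space. The trapping is ended by rare near-zeros of the waves, and there is a critical number of fields. For $N\ge9$, in an explicit range of parameters and at sufficiently weak coupling, we prove from the nonlinear field equations that the trapping survives expansion by a factor of order $(g^2/\lambda)^{1/4}s^{1/2}(sH/m)^{4/(N-8)}$. Here $s\gg1$ is the ratio of the induced mass to the wave momentum. We also prove that the trapped state is linearly unstable beyond this point. At fixed $g^2/\lambda$ the expansion factor can reach $(M_P/v)^{1/2-\delta}$ for any $\delta>0$. For $N\le8$ the instability sets in no later than $(g^2/\lambda)^{1/4}$, up to a logarithm.

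## 1. Introduction

A scalar field can be kept in a symmetric state by the particles with which it interacts. If its vacuum energy comes to dominate before the particles are diluted, the universe inflates. Thermal inflation [1] is the equilibrium version of this effect. Preheating [2] supplies particles with much smaller momenta and much greater field amplitudes, and leads to nonthermal phase transitions [3, 4, 5]. Kofman, Linde and Starobinsky [3] estimated that the associated inflation expands the universe by a factor $(g^2/\lambda)^{1/4}$. Felder, Kofman, Linde and Tkachev [6] found a factor 2.1 in a lattice simulation with $N=19$ fields, against an estimate of 5.3. They regarded the estimate as an upper limit, expected the duration to grow with $N$, and left open whether a long stage is possible.

Later work suggested ways to prolong the trapping. Kitajima, Nakagawa and Takahashi [7] (see also [8]) used dark photons whose amplitude greatly exceeds their momentum. They estimated 10–20 e-folds from the spatially averaged mass, and simulated a short stage. In locked inflation [9] the trapping field is a homogeneous oscillator. That scenario is limited by parametric resonance [10, 11], which a second field component can remove [12]. To our knowledge, a long stage has not been derived with the spatial variation of the trapping field taken into account.

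In this paper we do so for the potential of [6]. We find the lifetime of the trapped state, including its dependence on $N$. For $N\ge9$ it exceeds the proposed maximum by a power, but it is also parametrically shorter than the mean-field estimate. We first explain the mechanism, then state the results and discuss topological defects. The proofs are in the appendix.

## 2. Theory of the phase transition

We use the potential

$$V=\frac\lambda4(\phi^2-v^2)^2+\frac{g^2}{2}\phi^2\chi^2,\qquad \chi^2=\sum_{i=1}^N\chi_i^2, \tag{1}$$

with $g^2\ge\lambda$, $m^2=\lambda v^2$ and $V_0=\lambda v^4/4$. The background is a flat FRW universe containing vacuum energy $V_0$ and radiation of density $V_0/a^4$. In conformal time $\eta$,

$$a'=H\sqrt{1+a^4},\qquad a''=2H^2a^3,\qquad H^2=\frac{8\pi V_0}{3M_P^2}, \tag{2}$$

with $a(0)=0$. The expansion accelerates for $a>1$, so **$a$ is the expansion factor of the secondary inflation**. Conformal time ends at $\eta_\infty<2/H$. We call the region $|x|\le\eta_\infty-\eta$ the *patch*. It is the interior of the event horizon of a comoving observer, and nothing outside it can affect it.

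We start after preheating, at a time $\eta_0>0$ with $a\le1$. We write

$$a\chi=\sigma(\psi+\xi),\qquad \Phi=ga\phi ,$$

where $\psi$ describes free Gaussian waves of zero mean and $\xi$ is the deviation from them. The covariance of the waves is

$$\langle\psi_i(\eta,x)\psi_j(\tilde\eta,\tilde x)\rangle=\frac{\delta_{ij}}N\int dp\,S(p)\,{\rm Re}\big[u_p(\eta)u_p^*(\tilde\eta)\big]\frac{\sin p|x-\tilde x|}{p|x-\tilde x|}. \tag{3}$$

Here $u_p''+(p^2-2H^2a^2)u_p=0$, with the Cauchy data of $e^{-ip\eta}$ at $\eta_0$. The spectrum $S\ge0$ is any integrable function supported in a finite band away from $p=0$, with $\int S=1$ and $\int p^2S=k^2$. The waves make up a fraction $f\le1$ of the radiation, so $\sigma^2k^2=fV_0$.

With $\mu^2=m^2+2H^2$, the problem has three dimensionless parameters:

$$K=\frac kH,\qquad y=\frac{g\sigma}{\mu},\qquad s=\frac{g\sigma}{k}. \tag{4}$$

In units $k=1$, the field equations are

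$$\Phi''-\nabla^2\Phi+\big(s^2|\psi+\xi|^2-\mu^2a^2\big)\Phi+\frac{\lambda}{g^2}\Phi^3=0, \tag{5}$$

$$\xi''-\nabla^2\xi-2H^2a^2\xi=-\Phi^2(\psi+\xi). \tag{6}$$

The mean-field approximation replaces $|\psi+\xi|^2$ by 1 and predicts that inflation ends at $a=y$. For $m\gg H$,

$$y=Q\sqrt s,\qquad Q\equiv\frac{y}{\sqrt s}\simeq\Big(\frac{fg^2}{4\lambda}\Big)^{1/4}. \tag{7}$$

If $\phi$ is itself the inflaton, as in [6], the coupling $g$ also stops the resonance. The estimates of [3] then give $s\sim1$, and (7) reduces to $(g^2/\lambda)^{1/4}$.

Suppose instead that a separate inflaton amplifies $\chi$ through a weaker coupling $g_I$. Backreaction then limits only $g_I\sigma/k$, so $s$ can be large. As long as the amplification is linear, the waves are Gaussian. We take such a state as our initial condition, with $\phi$ at the origin as in [7].

For $s\gg1$ the field $\phi$ responds to the local value of $\chi^2$. Its mass squared is negative wherever

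$$|\psi|<r=a/y .$$

We call such a spacetime region a *hole*. A point lies in a hole with probability of order $r^N$, and a hole extends over a distance of order $r$ in each of four directions. For $N>4$ the number of holes per unit four-volume is therefore of order $r^{N-4}$. The patch has four-volume $(K/a)^4$ per e-fold, so it contains about

$$\Big(\frac Ka\Big)^4\Big(\frac ay\Big)^{N-4}=\Big(\frac Ky\Big)^4\Big(\frac ay\Big)^{N-8} \tag{8}$$

holes per e-fold. Inside a hole, $\phi$ grows by the exponential of $\mu ar=(a/Q)^2$. Thus holes are dangerous once $a>Q$.

We consider $K\gg y$, so that the waves stay inside the horizon. For $N\le8$ the number (8) is then large throughout, and the trapping should fail at $a\sim Q$. For $N\ge9$ it grows with time and reaches one at $a=A$, where

$$\boxed{\;A=y\Big(\frac yK\Big)^{4/(N-8)}\simeq\Big(\frac{fg^2}{4\lambda}\Big)^{1/4}s^{1/2}\Big(\frac{sH}{m}\Big)^{4/(N-8)}\;} \tag{9}$$

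This counting is only an estimate. Even where the mass of $\phi$ is positive, it fluctuates by factors of order one for about $K$ periods. Resonance and rescattering could destroy the state before any hole appears. The main task is to exclude this.

## 3. The results and their interpretation

We take $K\to\infty$ with $N$, $f$ and the shape of $S$ fixed, and

$$y=K^{\alpha+o(1)},\qquad s=K^{\beta+o(1)},\qquad 0<\alpha<1,\quad\beta>0 . \tag{10}$$

Then $\mu/H=sK/y\to\infty$, so $\mu\simeq m$. Constants $c,C>0$ do not depend on $K$. We denote the spatial $L^2$ norm by $\|\cdot\|$, and set

$$\|\Phi\|_E^2=\|\Phi'\|^2+\|\nabla\Phi\|^2+\|\Phi\|^2 .$$

**Theorem 1 (trapping).** *Let $N\ge9$ and $\beta>8/(N-4)$. Suppose that at $\eta_0$ the norms $\|\Phi\|_E$ and $\|\xi\|_E$ in the ball $|x|\le3K$ are at most $\epsilon_0=K^{-7(1+\beta)}$. Let $1\le a_e\le A$. Then, with probability at least*

$$1-C\,(a_e/A)^{N-8}-o(1),$$

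*the solution of the nonlinear equations (5), (6) satisfies $\|\Phi\|_E+\|\xi\|_E\le K^{-3}$ on every time slice of the patch with $a\le a_e$.*

The hypothesis on the initial data is a condition of weak coupling. As in lattice simulations, let $\Phi$ and $\xi$ start as classical random fields of vacuum amplitude, with a cutoff $\Lambda\ge s$. Their norms are then of order $gK^{3/2}\Lambda^2$ or less. The hypothesis holds with probability tending to one if $g\le K^{-9-7\beta}\Lambda^{-2}$. One can decrease $g$ and $\lambda$ together without changing (4).

The conclusion is consistent with the background (2). For $a\ge1$, the contributions of $\Phi$ and $\xi$ to the energy and pressure on a slice are smaller than those of the waves by a factor $K^{-3+o(1)}$. What remains is $V_0$ and the free waves, whose mean energy density is $fV_0/a^4$ to leading order.

**Theorem 2 (instability).** *Put $a_1=Q\ln K$ for $N\le8$. Put $a_1=\max(Q\ln K,\ \omega A)$ for $N\ge9$, where $\omega=K^{o(1)}$ tends to infinity arbitrarily slowly. Quantize $\phi$ using eq. (5) linearized about $\Phi=\xi=0$. With probability tending to one, the patch contains two spatial balls, at times with $a\le3a_1$, with the following property. In every quantum state, the average of $\phi$ over at least one of the balls has dispersion greater than $k\exp(c\ln^{3/2}K)$.*

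If $\lambda$ is no smaller than some power of $K$, this dispersion exceeds $v$ by more than any power of $K$. The field therefore cannot remain a small perturbation about $\phi=0$.

The condition $\beta>8/(N-4)$ is equivalent to $A\ge K^\delta Q^{(N-4)/(N-8)}$ for some $\delta>0$. In that range $A\gg Q\ln K$, and the two theorems match. **The trapped state lasts for an expansion factor of order $A$, with no undetermined power or logarithm.** There are three consequences.

(i) *The factor $(g^2/\lambda)^{1/4}$ is not a maximum for the potential (1).* Take $N=19$, as in [6], with $\alpha=4/5$ and $\beta=6/5$. Up to factors $K^{o(1)}$,

$$g^2/\lambda=K^{4/5},\qquad A=(g^2/\lambda)^{10/11}.$$

The mean-field approximation would give the exponent 1.

(ii) *A large ratio $g^2/\lambda$ is not needed.* Fix this ratio and any $N\ge9$. Then $\beta=2\alpha$ and $M_P/v\sim m/H=K^{1+\alpha+o(1)}$. Taking $\alpha$ close to 1 gives

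$$A\ge(M_P/v)^{1/2-\delta}$$

for any $\delta>0$.

(iii) *With eight or fewer fields, large amplitudes do not help.* The state becomes unstable by $a=3Q\ln K$, whereas the mean-field estimate is $Q\sqrt s$. This supports the limit proposed in [6] for small $N$. It also suggests rechecking the extrapolation of mean-field estimates such as that of [7], although our theorems concern scalars and do not apply directly to gauge fields.

The results have the following limits.

- The state left by preheating and the metric are prescribed. The strongly rescattering regime $s\sim1$ simulated in [6] is not covered.
- The sufficient condition on $g$ comes from crude estimates of the nonlinear terms and is far too restrictive for model building.
- Theorem 2 establishes the instability of the trapped state. It does not follow the nonlinear evolution afterwards.
- For $N\le8$, or for $\beta\le8/(N-4)$, we prove only the upper bound.

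## 4. Holes, bubbles and topological defects

In the usual picture of a first-order transition [13, 5], a region where the field has rolled off the maximum becomes an expanding bubble. In this section we assume that picture; the theorems do not depend on it.

The nucleation rate is then the density of minima of $|\psi|$ lying below $r=a/y$. For $N>4$ and small $r$, the Kac–Rice formula [14] gives

$$\Big(\frac N{2\pi}\Big)^{N/2}\frac{\pi^{(N-4)/2}r^{N-4}}{\Gamma(N/2-1)}\,\Big\langle\sqrt{\det(\partial\psi^T\partial\psi)}\Big\rangle .$$

The $N\times4$ matrix $\partial\psi$ has independent entries, with variance $1/N$ in the time column and $1/3N$ in the others. Gram–Schmidt reduction turns the root of the determinant into a product of chi variables with $N,\dots,N-3$ degrees of freedom. Its mean is $(N-1)(N-3)/(3^{3/2}N^2)$. For $N\ge9$, the rate $\mathcal R$ per unit physical four-volume is therefore

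$$\frac{\mathcal R}{H^4}\simeq c_N\Big(\frac aA\Big)^{N-8},\qquad c_N=\frac{(N-1)(N-3)(N/2)^{(N-4)/2}}{12\sqrt3\,\pi^2\,\Gamma(N/2-1)} . \tag{11}$$

The mean number of bubbles in the patch is $\frac{4\pi}{3}\mathcal R/[(N-8)H^4]$. For $N=19$ it reaches one at $a\simeq0.54A$. Since $d\ln\mathcal R/d\ln a=N-8$, the bubble separation is set by $H^{-1}$ and the number of fields.

The positions of the holes are determined by $\chi$, and there is no coherent oscillation of $\phi$ to select a sign. We therefore expect the domain wall problem found in [6] to persist for real $\phi$. For complex $\phi$ one expects strings instead, and both proofs go through unchanged.

## 5. Conclusions

When the trapping waves have large amplitude, the duration of nonthermal inflation is controlled by their rarest near-zeros. The probability of a hole grows as $a^{N-4}$, while the comoving four-volume available to an observer shrinks as $a^{-4}$. This makes $N=8$ critical. Above it, and under the conditions of Theorem 1, the trapping survives resonance and rescattering for the expansion factor (9), which can greatly exceed $(g^2/\lambda)^{1/4}$.

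It remains to treat the range $\beta\le8/(N-4)$, where $\phi$ particles can be produced nonadiabatically at early times, and to extend the nonlinear estimates to realistic couplings.

## 6. Appendix: The proofs

We set $k=1$, so that $H=1/K$ and $\mu=s/y$. We write $z=(\eta,x)$ and $\bar a=\max(a,1)$. Distances are Euclidean, and $\partial$ is the four-dimensional gradient. Equation (2) gives

$$\eta_\infty-\eta\le\frac{2K}{\bar a},\qquad \eta_\infty-\eta\ge\frac{K}{\sqrt2\,a}\quad(a\ge1),\qquad \int_0^\eta2H^2a^2\,d\eta\le\frac{2a}{K}. \tag{12}$$

### 6.1 The free waves

We work in a unit neighborhood of the cylinder $\eta\ge\eta_0$, $a\le y$, $|x|\le3K$. There $a/K\to0$. By (12) and Gronwall's inequality, $u_p-e^{-ip\eta}$ and its first two derivatives tend to zero uniformly.

By (2), $a$ continues analytically to a disc of radius 2 about each real time, and changes there by $O(\bar a^2/K)=o(\bar a)$. The functions $u_p$ are analytic and bounded in these discs. We need three properties of $\psi$.

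**(a)** The covariances of $\psi$ and its first two derivatives converge uniformly to those obtained with $u_p=e^{-ip\eta}$. This follows directly from (3).

**(b)** With probability $1-o(1)$, the norms of $\psi$, $\partial\psi$ and $\partial^2\psi$ are at most $B=C\sqrt{\ln K}$ everywhere in the region, also for $|{\rm Im}\,\eta|\le1$.

Indeed, derivatives of every fixed order have bounded variance. By Sobolev embedding, the supremum over a unit cell has bounded mean. Borell's inequality [14] bounds the probability that it exceeds $B$ by $Ce^{-cB^2}$. There are $O(K^4)$ cells.

**(c)** The correlation coefficient $\varrho$ of $\psi_i(z)$ and $\psi_i(\tilde z)$ satisfies $1-\varrho^2\ge c\min(1,|z-\tilde z|^2)$. It tends to zero as $K$ and $|z-\tilde z|$ tend to infinity.

To see this, note that the limiting correlation is

$$\int dp\,S(p)\cos(p\Delta\eta)\,\frac{\sin p|\Delta x|}{p|\Delta x|}.$$

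Its modulus is less than 1 away from the origin. It vanishes at infinity, by the decay of the last factor and the Riemann–Lebesgue lemma. Near the origin, the bound follows from Taylor expansion and (a), since the limiting covariance of $(\psi_i,\partial\psi_i)$ is nondegenerate.

Resonance also correlates opposite momenta, which adds to (3) a term containing $u_p(\eta)u_p(\tilde\eta)$. For a fixed spectrum this term and its derivatives vanish as $\eta+\tilde\eta\to\infty$, again by the Riemann–Lebesgue lemma. Properties (a)–(c), and hence both theorems, also hold for such squeezed states if $\eta_0\to\infty$.

### 6.2 Counting the holes

**Lemma 1.** *Let $\mathcal D$ be a subset of the cylinder, and $\mathcal D^+$ its unit neighborhood.*

1. *If $r\le1/(2B)$, the probability that (b) holds and $|\psi|\le r$ somewhere in $\mathcal D$ is at most $Cr^{N-4}\,{\rm vol}\,\mathcal D^+$.*
2. *Let ${\rm vol}\,\mathcal D\ge cL^4$ and $N_*=\max(N,5)$. If $r\to0$ and $L^4r^{N_*-4}\to\infty$, then $|\psi|\le r$ somewhere in $\mathcal D$ with probability tending to one.*

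*Proof.* For part 1, let $D=1+|\partial\psi|$ and suppose that $|\psi(z_0)|\le r$. In the ball of radius $r/D(z_0)$ about $z_0$, the gradient changes by at most $Br\le1/2$. Hence $D\ge D(z_0)/2$ and $|\psi|\le2r$ in this ball, and

$$\int_{\mathcal D^+}D^4\,\mathbf 1_{|\psi|\le2r}\,d^4z\ge\frac{\pi^2r^4}{32}.$$

Given $\psi(z)$ with $|\psi(z)|\le2r$, the gradient at $z$ is Gaussian with bounded mean and variance. The expectation of the integral is therefore at most $Cr^N{\rm vol}\,\mathcal D^+$. Markov's inequality gives the claim.

For part 2, let $\mathcal V$ be the volume of the part of $\mathcal D$ where $|\psi|\le r$. By (a), each point belongs to this part with probability $(1+o(1))p_0$, where $p_0$ is a constant times $r^N$. Bounding the joint Gaussian density by its maximum, two points belong to it with probability at most

$$(1+o(1))\min\big\{p_0,\ (1-\varrho^2)^{-N/2}p_0^2\big\}.$$

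By (c), for $|z-\tilde z|\ge R$ this is at most $(1+\varepsilon_R+o(1))p_0^2$, where $\varepsilon_R\to0$ as $R\to\infty$. For $|z-\tilde z|\le R$ it is at most $C_Rp_0^2\min(r^{-N},|z-\tilde z|^{-N})$. The integral of the last minimum over $\tilde z$ is at most $C_Rr^{4-N_*}$. Thus

$$\frac{\langle\mathcal V^2\rangle}{\langle\mathcal V\rangle^2}\le1+\varepsilon_R+o(1)+\frac{C_R}{L^4r^{N_*-4}} .$$

Let $K\to\infty$ and then $R\to\infty$. Chebyshev's inequality shows that $\mathcal V>0$ with probability tending to one. ∎

### 6.3 The adiabatic invariant

The next lemma excludes resonance and needs no smoothness in space. The use of complex time to bound nonadiabatic effects is classical [15]. Selecting positive frequencies through a Wick-rotated boundary problem is an idea used by Gérard and Wrochna [16]. We give a direct proof of the estimate that we need.

**Lemma 2.** *Let $U(\zeta,x)$ be bounded, real for real $\zeta$, and analytic in $\zeta$ near the rectangle $\eta_0\le{\rm Re}\,\zeta\le\eta_e$, $0\le{\rm Im}\,\zeta\le\tau$. Suppose that ${\rm Re}\,U\ge M^2>0$ on the rectangle for all $x\in\mathbb R^3$. Then the real solution of $\Phi''-\nabla^2\Phi+U\Phi=J$ with zero data at $\eta_0$ satisfies, for $\eta\le\eta_e$,*

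$$\|\Phi(\eta)\|\le\frac{e^{\kappa(\eta-\eta_0)}}{M}\int_{\eta_0}^\eta\|J\|\,d\eta,\qquad \kappa=\frac{3M}{2\sinh^2M\tau}. \tag{13}$$

*Proof.* Project the equation on a finite-dimensional space spanned by real $H^1$ functions. The bound will not depend on the space, and so passes to the weak Galerkin limit. The operator $\mathcal L(\zeta)=-\nabla^2+U(\zeta)$ is now a complex symmetric matrix with ${\rm Re}(u,\mathcal Lu)\ge M^2\|u\|^2$.

For each real $\eta$, define a matrix $F(t)$ by

$$F_{tt}=\mathcal L(\eta+it)F,\qquad F(0)=1,\qquad F(\tau)=0 .$$

Positivity gives uniqueness, and hence existence. Put

$$Z=-F_t(0),\qquad R=F_t(\tau)^TF_t(\tau).$$

The Wronskian $F^TF_t-F_t^TF$ is constant and vanishes at $t=\tau$. So $Z$ is symmetric, and $Z=P+iG$ with $P$ and $G$ real symmetric.

Let $u=Fe$ for a unit vector $e$, and let $n(t)=\|u\|$. Wherever $n>0$ we have $n_{tt}\ge M^2n$. The maximum principle gives $n\le\sinh M(\tau-t)/\sinh M\tau$, and therefore

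$$\|R\|\le\frac{M^2}{\sinh^2M\tau}. \tag{14}$$

Integration by parts gives

$$(e,Pe)=\int_0^\tau\big(\|u_t\|^2+{\rm Re}(u,\mathcal Lu)\big)dt\ge-2M\int_0^\tau nn_t\,dt=M . \tag{15}$$

Next differentiate the boundary problem in $\eta$. Integrating $(F^TF'_t-F_t^TF')_t=F^T\mathcal L'F$ gives $Z'=\int_0^\tau F^T\mathcal L'F\,dt$. By analyticity, $\mathcal L'=-i\mathcal L_t$. Also $F^T\mathcal L_tF=(F^T\mathcal LF-F_t^TF_t)_t$. Therefore

$$Z'=-i\big(Z^2-\mathcal L(\eta)-R\big),\qquad P'=PG+GP-{\rm Im}\,R . \tag{16}$$

Define $w=\Phi'-iZ\Phi$ and $I=(w,P^{-1}w)$. Equation (16) gives

$$w'=-iZw+R\Phi+J .$$

With $q=P^{-1}w$, the terms containing $G$ cancel in $I'$, leaving

$$I'=(q,({\rm Im}\,R)q)+2\,{\rm Re}(q,R\Phi+J).$$

Since $\Phi$ is real, $I=(\Phi,P\Phi)+(\Phi'+G\Phi,P^{-1}(\Phi'+G\Phi))$. By (15), both $\|\Phi\|^2$ and $\|q\|^2$ are at most $I/M$. Together with (14), this gives

$$(\sqrt I)'\le\kappa\sqrt I+\|J\|/\sqrt M .$$

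Integration proves (13). ∎

### 6.4 The nonlinear equations: proof of Theorem 1

Let $a(\eta_e)=a_e$, and let $\mathcal P$ be the patch for $\eta_0\le\eta\le\eta_e$. Put $d=\ln^2K$, and let $\mathcal P'$ be the wider region $|x|\le\eta_\infty-\eta+2d$ over the same times. Choose $\gamma$ with $4/(N-4)<\gamma<\beta/2$, and set $r_0=K^{-\gamma}$.

**Step 1: absence of holes.** We require (b) and the two conditions

$$|\psi|>r_0\quad\text{for }|x|\le3K,\ \eta_0\le\eta\le\eta_e;\qquad\qquad |\psi|>2\bar a/y\quad\text{in }\mathcal P'. \tag{17}$$

By Lemma 1, the first fails with probability at most $CK^{4-\gamma(N-4)}+o(1)=o(1)$.

For the second, divide $\mathcal P'$ into blocks $2^j\le\bar a<2^{j+1}$. Since $d\ll K/a_e$, eq. (12) shows that the unit neighborhood of a block has volume at most $C(K/2^j)^4$. Apply Lemma 1 with $r=2^{j+2}/y$. This is allowed because $r\le4A/y$, a negative power of $K$. Apart from the failure of (b), the total probability is at most

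$$C\sum_{2^j\le a_e}K^4y^{4-N}2^{j(N-8)}\le C\,(a_e/A)^{N-8}.$$

The rest of the argument is deterministic.

**Step 2: a positive mass in all of space.** Define

$$\theta=\big[1+e^{|x|+\eta-\eta_\infty-d}\big]^{-1},\qquad U=\begin{cases}s^2\,\psi\cdot\psi-\mu^2a^2\theta,&|x|\le3K,\\ s^2,&|x|>3K.\end{cases}$$

For $|{\rm Im}\,\eta|\le1$ the exponential has positive real part. Hence $|\theta|\le1$ everywhere, and $|\theta|\le e^{-d}$ outside $\mathcal P'$. For real $\eta$ we have $0\le1-\theta\le e^{-d}$ in $\mathcal P$.

Take $\tau=r_0/(8B)$, $0\le t\le\tau$ and $|x|\le 3K$. By (b) and (17), $|\psi(\eta+it)-\psi(\eta)|\le|\psi(\eta)|/8$. Thus

$${\rm Re}\,(\psi\cdot\psi)(\eta+it)\ge0.73\,|\psi(\eta)|^2 .$$

Also $|a(\eta+it)|\le1.1\,\bar a$. In $\mathcal P'$, condition (17) gives $\mu^2|a^2\theta|\le0.31\,s^2|\psi(\eta)|^2$. Outside $\mathcal P'$ this term is $O(s^2e^{-d})$, which is negligible.

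Lemma 2 therefore applies with $M=sr_0/2\ge1$. Moreover $M\tau=K^{\beta-2\gamma+o(1)}$ is a positive power of $K$. So $e^{\kappa(\eta-\eta_0)}\le2$ over the whole interval, whose length is at most $2K$.

**Step 3: linear estimates.** Cut off the initial data smoothly between $|x|=2K$ and $3K$, and solve on $\mathbb R^3$ the system

$$\Phi''-\nabla^2\Phi+U\Phi=J\equiv\mathbf 1_{\mathcal P}\Big[\mu^2a^2(1-\theta)-s^2(2\psi\cdot\xi+|\xi|^2)-\frac\lambda{g^2}\Phi^2\Big]\Phi,$$

$$\xi''-\nabla^2\xi-2H^2a^2\xi=\tilde J\equiv-\mathbf 1_{\mathcal P}\,\Phi^2(\psi+\xi).$$

In $\mathcal P$ this system coincides with (5), (6). By causality, so does its solution.

Let $\Phi_f$ solve the free equation of unit mass with the initial data of $\Phi$. Then $\Phi-\Phi_f$ has zero data and source $J-(U-1)\Phi_f$. Since $|U|\le K^{2\beta+o(1)}$, Lemma 2 gives

$$\|\Phi\|\le K^{1+2\beta+o(1)}\epsilon_0+2\int\|J\|.$$

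Insert this into the energy inequality for the unit-mass equation with source $J-(U-1)\Phi$. The result is

$$\|\Phi\|_E\le K^{2+4\beta+o(1)}\Big(\epsilon_0+\int\|J\|\Big). \tag{18}$$

For $\xi$, Duhamel's formula and $|\sin(pt)/p|\le t$ give $\|\xi\|\le\bar\xi$, where

$$\bar\xi''=2H^2a^2\bar\xi+\|\tilde J\|,\qquad \bar\xi(\eta_0)=\bar\xi'(\eta_0)=C\epsilon_0 .$$

The increasing function $b=1+a^2$ satisfies $b''=H^2(2+6a^4)\ge2H^2a^2b$. Hence $(b\bar\xi'-b'\bar\xi)'\le b\|\tilde J\|$. Two integrations give $\bar\xi\le CKb\,(\epsilon_0+\int\|\tilde J\|)$. Using $b\le K^2$, the energy inequality and (12), we obtain

$$\|\xi\|_E\le CK^3\Big(\epsilon_0+\int\|\tilde J\|\Big). \tag{19}$$

**Step 4: closing the estimates.** Let $X$ and $Y$ be the suprema of $\|\Phi\|_E$ and $\|\xi\|_E$ up to a given time. By Sobolev embedding, the $L^2$ norm of a product of two or three fields is bounded by a constant times the product of their $H^1$ norms. This gives local existence in the energy norm, and turns (18), (19) into

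$$X\le K^{2+4\beta+o(1)}\epsilon_0+K^{3+6\beta+o(1)}\big(e^{-d}+Y+Y^2+X^2\big)X,$$

$$Y\le K^{3+o(1)}\epsilon_0+K^{4+o(1)}X^2(1+Y).$$

Suppose that $X\le K^{-4-3\beta}$ and $Y\le K^{-7/2-6\beta}$, as is true initially. Then the coefficient of $X$ on the right of the first inequality tends to zero, and we find

$$X\le K^{-5-3\beta+o(1)},\qquad Y\le K^{-4-6\beta+o(1)} .$$

Both bounds are strictly stronger than those assumed. By continuity they hold up to $\eta_e$. ∎

### 6.5 The instability: proof of Theorem 2

Put $r=a_1/y$ and $L=K/a_1$. By (10), $r$ is a negative power of $K$, and $a_1\ge1$ for large $K$. Let $\mathcal D$ be the region $a_1\le a\le2a_1$, $|x|\le L/8$. By (12), its unit neighborhood lies in the patch, and its volume is at least $cL^4$. We have

$$L^4r^{N_*-4}=(K/y)^4\,r^{N_*-8}.$$

For $N\le8$ this diverges because $K/y\to\infty$. For $N\ge9$ it equals $(a_1/A)^{N-8}$, which also diverges. By Lemma 1, with probability tending to one there is a point $(\eta_1,x_1)\in\mathcal D$ where $|\psi|\le r/4$.

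Set $\ell=r/(8B)$, and consider the truncated cone

$$0\le t=\eta-\eta_1\le\ell,\qquad|x-x_1|\le2\ell-t .$$

By (b), $|\psi|\le r/2$ in this cone. Since $\mu a\ge sr$ there,

$$s^2|\psi|^2-\mu^2a^2\le-\nu^2,\qquad\nu=sr/2 .$$

The growth exponent is

$$\nu\ell=\frac{(a_1/Q)^2}{16B}\ge c\ln^{3/2}K .$$

Let $\mathcal G$ solve the linearized equation with data $\mathcal G=0$ at $\eta_1$, and $\mathcal G'$ equal to the indicator function of the base of the cone. In three space dimensions, the retarded Green function of the wave operator is a positive measure. Inside the cone, each term of the expansion of $\mathcal G$ in powers of the mass term is therefore at least as large as for the constant mass squared $-\nu^2$. Summing the series gives

$$\mathcal G\ge\frac{\sinh\nu t}{\nu}.$$

Let $\phi_1$ and $\phi_2$ be the averages of $\phi$ over the base and the top of the cone. The canonical commutation relations give

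$$\Big[\int_{\rm base}\Phi(\eta_1)\,d^3x,\ \Phi(\eta,x)\Big]=ig^2\,\mathcal G(\eta,x).$$

The base has volume $32\pi\ell^3/3$, and $a\le3a_1$ in the cone. The uncertainty relation then shows that in every state

$$\Delta\phi_1\,\Delta\phi_2\ge\frac{3\sinh\nu\ell}{64\pi\,\nu\ell^3\,(3a_1)^2}.$$

The denominator is at most a power of $K$. Hence at least one of the two dispersions exceeds $\exp(c\ln^{3/2}K)$. ∎
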